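\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[subsection]{}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill $Q.E.D.$\par\medskip}

\title{Haar measures and families of $p$-divisible groups\\
with constant Newton polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By a theorem of Oort and Zink, a $p$-divisible group with constant Newton
polygon over a normal base has an isogeny of bounded degree to a completely
slope divisible group. We give a short proof. The kernel of the isogeny is the
closure of its generic fiber, and we show that this closure is flat by
normalizing a Haar measure. Neither a moduli scheme nor a proper morphism is
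used.

\smallskip\noindent
Mathematics Subject Classification: 14L05, 14L15, 14F30.
\end{abstract}

\section*{Introduction}

All rings and schemes in this paper are of characteristic $p$, and all group
schemes are commutative. We consider a $p$-divisible group $X$ over an integral
scheme $S$ whose geometric fibers all have the same Newton polygon.

\smallskip

Oort and Zink proved that for $S$ normal and noetherian {\it there is an
isogeny from $X$ to a completely slope divisible group, of degree bounded in
terms of the height of $X$}, see \cite{OZ}, Theorem 2.1. In particular $X$ has
a slope filtration up to isogeny. Regular bases had been treated by Katz
\cite{K} in dimension one, and by Zink \cite{Z} in any dimension. We prove the
theorem of Oort and Zink as Theorem \ref{main} below. The proof gives an
explicit bound and does not need $S$ to be noetherian.

\smallskip

Over the function field $K$ of $S$ the isogeny is easy to construct. The
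difficulty is to extend its kernel $G$ to a flat subgroup scheme over $S$. The
only earlier proof known to us is that of \cite{OZ}, 2.4--2.7. There $G$ is
first extended over a modification of $S$, taken inside a projective moduli
scheme of isogenies. Next the structure of completely slope divisible groups
over an algebraically closed field (they split, and the factors come from
finite fields) is used to prove a finiteness lemma. Finally the extension is
brought down to $S$ by Stein factorization, Zariski's connectedness theorem and
a rigidity lemma.

\smallskip

We need none of these steps. Let $R$ be a local ring of $S$, let $\Spec B$ be
the closure of $G$ over $R$, and let $\mu\neq 0$ be a translation invariant
linear form on the affine algebra of $G$. We look at the fractional ideal
$\ida=\mu(B)\subset K$.
\begin{itemize}
\item If $\ida$ is principal, then $B$ is free. This is Cramer's rule,
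see \ref{crit}.
\item If $X_K/G$ is completely slope divisible, Fubini's formula gives $e>0$
and $c\in K^\times$ such that $\ida^eV=cV$ for every valuation ring $V$ between
$R$ and $K$. For normal $R$ this forces $\ida$ to be principal, see
\ref{torsion} and \ref{extend}.
\end{itemize}

Section 1 contains known material, with proofs, so that no result of \cite{OZ}
or \cite{Z} is assumed. Statements \ref{nil}--\ref{field} and the ideas of
their proofs come from those two papers. Haar measures on finite group schemes
are taken from Raynaud \cite{R}; see also the account of Kottwitz and Wake
\cite{KW}. The new argument is in Section 2. Two of its ideas have precedents.
Lemma \ref{torsion} is modeled on Raynaud's observation that the Hodge line
bundle of a family of ordinary abelian varieties is torsion, see \cite{MB},
Chapter XI. Passing from valuation rings to a normal ring is the method by
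which Caraiani and Scholze extend homomorphisms between two $p$-divisible
groups that are both given over the base, see \cite{CS}, Lemma 4.2.16 and the
remark after it. In our situation the target is given only over $K$.

\section{Slope divisibility and Haar measures}

We begin with notation and a list of the standard facts which we use.

\smallskip

For a $p$-divisible group $X$ we write $X(n)$ for the kernel of $p^n$, and
$X[\Fr]$ for the kernel of the Frobenius isogeny $\Fr:X\to X^{(p)}$. The
quotient of $X$ by a finite locally free subgroup, or by a $p$-divisible
subgroup, is a $p$-divisible group. We say that $\Phi=p^{-r}\Fr^s$ {\it is an
isogeny on $X$} if $\Fr^s$ kills $X(r)$. Then $\Fr^s=\Phi\circ p^r$ for a
unique isogeny $\Phi:X\to X^{(p^s)}$, and we write $\Phi^j=p^{-jr}\Fr^{js}$ for
its iterates. The property passes to a $p$-divisible subgroup $X'$ and to
$X/X'$, and $\Phi$ commutes with every homomorphism between two groups which
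have it.

\smallskip

Over an algebraically closed field we use contravariant Dieudonn\'e modules and
the Dieudonn\'e--Manin classification, see \cite{De}, Chapters III and IV. The
slopes of a $p$-divisible group are those of $F$ on its module $M$. They lie in
$[0,1]$, and the multiplicity of a slope is divisible by its denominator. The
quasi-isogeny $p^{-r}\Fr^s$ is an isogeny iff $p^{-r}F^s$ preserves $M$. If all
slopes are $\geq r/s$, then $p^{-r}F^s$ preserves some lattice in $M[1/p]$.

\smallskip

From commutative algebra we need two facts.
\begin{itemize}
\item[(A)] On a reduced scheme, a quasi-coherent module of finite type whose
fibers all have the same dimension is locally free.
\item[(B)] A local domain $R$ with fraction field $K$ is dominated by a
valuation ring of $K$. If $R$ is normal, it is the intersection of the
valuation rings of $K$ which contain it (\cite{Ma}, Theorems 10.2 and 10.4).
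A finitely generated torsion free module over a valuation ring is free.
\end{itemize}

\begin{thm}\label{def} {\bf Definition} {\rm (\cite{OZ}, 1.2).}
A $p$-divisible group $Y$ is \emph{completely slope divisible} if there are
integers $s>0$ and $s\geq r_1>\ldots>r_m\geq 0$, and $p$-divisible subgroups
$$0=Y_0\subset Y_1\subset\ldots\subset Y_m=Y,$$
such that for each $i$ the quasi-isogeny $p^{-r_i}\Fr^s$ is an isogeny on $Y_i$
and induces an isomorphism $Y_i/Y_{i-1}\to (Y_i/Y_{i-1})^{(p^s)}$.
\end{thm}

We may multiply $s$ and the $r_i$ by a common positive integer. We may also
omit the indices with $Y_i=Y_{i-1}$, and then the $r_i/s$ are the slopes of $Y$.

\begin{thm}\label{nil} {\bf Lemma} {\rm (compare \cite{OZ}, 1.9).}
Let $Y$ be a $p$-divisible group of height $h$ with constant Newton polygon
over an integral scheme, and let $\Phi=p^{-r}\Fr^s$ be an isogeny on $Y$. There
is a $p$-divisible subgroup $Y'\subset Y$ with
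$$Y'(n)=Y(n)\cap\Ker\Phi^j\qquad\mbox{for all } j\geq nh.$$
Its Newton polygon is constant, its slopes are $>r/s$, and $\Phi$ induces an
isomorphism on $Y/Y'$.
\end{thm}
\Proof Let $M$ be the Dieudonn\'e module of a geometric fiber, and put
$\phi=p^{-r}F^s$. Fitting's lemma, applied to the modules $M/p^nM$, gives a
decomposition of Dieudonn\'e modules $M=M'\oplus M''$ with $\phi$ bijective on
$M''$ and $\phi^hM'\subset pM'$. So $M''$ has slope $r/s$, and $M'$ has slopes
$>r/s$. Hence the Newton polygon of $M'$ and its rank $h'$ are the same for all
fibers.

For $j\geq nh$ the fiber of $Y(n)\cap\Ker\Phi^j$ has Dieudonn\'e module
$$M/(p^nM+\phi^jM)=M'/p^nM'.$$
By (A) these group schemes are locally free of rank $p^{nh'}$. As they increase
with $j$, they are all equal; call them $Y'(n)$. Then $Y'(n)$ is the kernel of
$p^n$ on $Y'(n+1)$, so the $Y'(n)$ form a $p$-divisible group $Y'$ of height
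$h'$. The fibers of $Y'$ and $Y/Y'$ have Dieudonn\'e modules $M'$ and $M''$. In
particular $\Phi$ has degree one on $Y/Y'$. \QED

\begin{thm}\label{generic} {\bf Corollary} {\rm (\cite{OZ}, 2.3).}
Let $Y$ be a $p$-divisible group with constant Newton polygon over an integral
scheme with function field $K$. A filtration of $Y_K$ as in \ref{def} extends
to such a filtration of $Y$, with the same integers.
\end{thm}
\Proof We use induction on $m$, the case $m=0$ being trivial. The morphism
$\Fr^s$ kills the flat group scheme $Y(r_m)$, because it kills its generic
fiber. So \ref{nil} applies to $\Phi=p^{-r_m}\Fr^s$ and gives $Y'\subset Y$.
Since $\Phi$ is divisible by $p$ on $(Y_K)_{m-1}$ and is an isomorphism on
$Y_K/(Y_K)_{m-1}$, the formula for $Y'(n)$ shows $Y'_K=(Y_K)_{m-1}$. Now apply
the induction hypothesis to $Y'$. \QED

\begin{thm}\label{field} {\bf Proposition} {\rm (compare \cite{Z},
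Proposition 12).} A $p$-divisible group $X$ of height $h$ over a field $K$ has
an isogeny of degree at most $p^{h^3}$ to a completely slope divisible group
over $K$.
\end{thm}
\Proof We use induction on $h$ and may assume $h>0$. Let $r/s$ be the smallest
slope, in lowest terms, and let $M$ be the Dieudonn\'e module of $X_{\bar K}$.
Put
$$\phi=p^{-r}F^s,\qquad M_j=M+\phi M+\ldots+\phi^{j-1}M.$$
As $M$ lies in a $\phi$-stable lattice, $N=\bigcup M_j$ is a $\phi$-stable
lattice. We have $M_0=0$ and $M_{j+1}=M+\phi M_j$. Therefore the images of the
$M_j$ in the $h$-dimensional space $N/pN$ increase strictly until they fill it.
By Nakayama's lemma $M_h=N$.

Over $K$ we define
$$G=\bigcap_{j=0}^{h-1}\Ker\big(p^{(h-j)r}\Fr^{js}\big)\subset X(hr),
\qquad Z=X/G.$$
The Dieudonn\'e module of $G_{\bar K}$ is $M/p^{hr}M_h$, so that of
$Z_{\bar K}$ is $p^{hr}N$. Hence $\Phi=p^{-r}\Fr^s$ is an isogeny on
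$Z_{\bar K}$, and therefore on $Z$.

Let $Z'\subset Z$ be given by \ref{nil}. Its height $h'$ satisfies
$h-h'\geq s\geq r$. By induction there is a subgroup $G'\subset Z'$ of rank at
most $p^{h'^3}$ such that $Z'/G'$ is completely slope divisible. Its slopes
exceed $r/s$. After passing to multiples of its integers and of $(s,r)$, we may
assume that they are $s\geq r_1>\ldots>r_{m-1}$, with $r_{m-1}>r_m:=r$. Then
$\Phi$ is an isogeny on $Z'/G'$ as well as on $Z'$, so it maps $G'$ into
$G'^{(p^s)}$. It follows that $\Phi$ is an isogeny on $Y=Z/G'$. It is an
isomorphism on the quotient $Z/Z'$ of $Y$ by $Y_{m-1}=Z'/G'$. Thus $Y$ is
completely slope divisible, and
$$\log_p\deg(X\to Y)\leq h^2(h-h')+h'^3\leq h^3.$$
\QED

\subsection{Haar measures.}\label{haar}
Let $G=\Spec B$ be a finite locally free group scheme over a ring $R$, with
comultiplication $\Delta$. We denote by $D(G)\subset B^\vee=\Hom_R(B,R)$ the
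module of translation invariant linear forms, i.e.\ of those $\mu$ with
$(1\otimes\mu)\Delta(b)=\mu(b)\cdot 1$ for all $b\in B$. A generator of $D(G)$
is called a {\it Haar measure}. The following two properties are standard, see
\cite{R} and \cite{KW}. We recall why they hold.

\medskip\noindent
(H1) {\it The $R$-module $D(G)$ is invertible and commutes with base change. An
element $\mu\in D(G)$ is a Haar measure iff $\mu(B)=R$. In that case the
bilinear form $\mu(bb')$ on $B$ is perfect.}

\smallskip

Indeed, the $B$-module $B^\vee$ is a translation equivariant sheaf on the
$G$-torsor $G\to\Spec R$. By descent, $b\otimes\mu\mapsto\mu(b\,\cdot\,)$ is an
isomorphism $B\otimes_RD(G)\to B^\vee$, compatibly with base change. Since $R$
is a direct summand of $B$, the module $D(G)$ is a direct summand of $B^\vee$,
necessarily of rank one. The assertions follow.

\medskip\noindent
(H2) {\it An exact sequence $0\to G'\to G\to G''\to 0$ of finite locally free
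group schemes gives an isomorphism $D(G')\otimes D(G'')\to D(G)$ which commutes
with base change.}

\smallskip

This is Fubini's formula. Write $G''=\Spec B''$. For $\mu'\in D(G')$ and
$b\in B$, the function $(Tb)(x)=\mu'(y\mapsto b(x+y))$ on $G$ is
$G'$-invariant. We get a $B''$-linear map $T:B\to B''$ commuting with
translations, and we send $\mu'\otimes\mu''$ to $\mu''\circ T$. The faithfully
flat base change $B''\to B$ trivializes the $G'$-torsor $G\to G''$ and turns
$T$ into $1\otimes\mu'$. So $\mu''\circ T$ is surjective if $\mu'$ and $\mu''$
are. By (H1) our map takes local generators to local generators.

\medskip

We write tensor powers of invertible modules as ordinary powers. Base change by
Frobenius in (H1) gives a canonical isomorphism $D(G^{(p)})\cong D(G)^p$.

\section{The main result: extending an isogeny}

Our aim is the following statement.

\begin{thm}\label{main} {\bf Theorem.}
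Let $X$ be a $p$-divisible group of height $h$ with constant Newton polygon
over an integral normal scheme $S$. There is an isogeny $\varphi:X\to Y$ over
$S$ such that $Y$ is completely slope divisible and
$$\deg(\varphi)\leq N(h):=p^{h^3}.$$
\end{thm}

The proof needs two lemmas. For a $p$-divisible group $X$ over a ring we put
$L(X)=D(X[\Fr])$. The first lemma says that a power of $D(\Ker\varphi)$ depends
only on the source of $\varphi$.

\begin{thm}\label{torsion} {\bf Lemma.}
Let $\varphi:X\to Y$ be an isogeny with kernel $G$ over a ring $R$, and let $Y$
be given with a filtration as in \ref{def}. Put $q=p^s$ and $e=(p-1)(q-1)$.
These data determine an isomorphism
$$\theta:D(G)^e\stackrel{\sim}{\longrightarrow}L(X)^{1-q},$$
whose formation commutes with base change.
\end{thm}
\Proof The kernel of $\Fr\circ\varphi=\varphi^{(p)}\circ\Fr$ is an extension of
$Y[\Fr]$ by $G$, and also an extension of $G^{(p)}$ by $X[\Fr]$. By (H2) we get
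$D(G)\otimes L(Y)\cong L(X)\otimes D(G)^p$, that is
\begin{equation}\label{one}
D(G)^{p-1}\cong L(Y)\otimes L(X)^{-1}.
\end{equation}
Put $Q_i=Y_i/Y_{i-1}$. As $\Fr$ is an epimorphism on $Y_{i-1}$, the sequence
$$0\to Y_{i-1}[\Fr]\to Y_i[\Fr]\to Q_i[\Fr]\to 0$$
is exact. So $L(Y)\cong\bigotimes L(Q_i)$ by (H2). The isomorphism
$p^{-r_i}\Fr^s:Q_i\to Q_i^{(q)}$ gives $L(Q_i)\cong L(Q_i)^q$. Hence
$L(Y)^{q-1}\cong R$, and we take for $\theta$ the $(q-1)$-th power of
(\ref{one}). No choices were made, and each step commutes with base change.
\QED

Let $R$ be a domain with fraction field $K$, let $H=\Spec A$ be a finite
locally free group scheme over $R$, and let $G\subset H_K$ be a closed subgroup
scheme. The scheme-theoretic {\it closure} of $G$ in $H$ is $\Spec B$, where
$B$ is the image of $A$ in the affine algebra of $G$. Its formation commutes
with localization. If $B$ is flat over $R$, the closure is a subgroup scheme of
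$H$, because $B\otimes_RB$ is then torsion free.

For a valuation ring $R\subset V\subset K$ the closure of $G$ in $H_V$ is
$G_V=\Spec VB$, where $VB$ is the $V$-span of $B$ in the affine algebra of $G$.
By (B) it is always a finite free subgroup scheme of $H_V$.

\begin{thm}\label{crit} {\bf Lemma.}
In this situation let $R$ be local, and let $\mu$ be a Haar measure on $G$. If
the fractional ideal $\mu(B)\subset K$ is principal, then $B$ is a free
$R$-module.
\end{thm}
\Proof We rescale $\mu$ so that $\mu(B)=R$. Let $V$ be a valuation ring of $K$
dominating $R$. Then $\mu(VB)=V$, so $\mu$ is a Haar measure on $G_V$. By
Nakayama's lemma $VB$ has a $V$-basis $b_1,\ldots,b_d$ contained in $B$. The
matrix $(\mu(b_ib_j))$ has entries in $R$. Its determinant is a unit in $V$ by
(H1), hence a unit in $R$. Write any $b\in B$ as $\sum x_ib_i$ with $x_i\in V$.
The equations
$$\sum_i x_i\,\mu(b_ib_j)=\mu(bb_j)\in R,\qquad j=1,\ldots,d,$$
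show that all $x_i$ lie in $R$. So the $b_i$ are a basis of $B$. \QED

By Proposition \ref{field}, the theorem is a consequence of the next statement.

\begin{thm}\label{extend} {\bf Proposition.}
Let $X$ be a $p$-divisible group with constant Newton polygon over an integral
normal scheme $S$ with function field $K$. Let $G\subset X_K(n)$ be a closed
subgroup scheme such that $X_K/G$ is completely slope divisible. Then the
closure $\bar G$ of $G$ in $X(n)$ is a finite locally free subgroup scheme, and
$X/\bar G$ is completely slope divisible.
\end{thm}
\Proof Let $R$ be a local ring of $S$, and let $\Spec B$ be the closure of $G$
in $X(n)_R$. Choose a Haar measure $\mu$ on $G$ and put $\ida=\mu(B)$. We claim
that $\ida$ is principal.

Fix a filtration of $X_K/G$ as in \ref{def}, and a generator $\xi$ of the
$R$-module $L(X_R)$. Lemma \ref{torsion}, applied over $K$, defines an element
$c\in K^\times$ by
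$$\theta(\mu^e)=c\,\xi^{1-q}.$$

Let $V$ be any valuation ring with $R\subset V\subset K$. Since $\ida$ is
finitely generated and not zero, we have $\ida V=tV$ for some non-zero
$t\in\ida$. Then $t^{-1}\mu$ is a Haar measure on $G_V$, by (H1). The group
$X_V/G_V$ is isogenous to $X_V$, so its Newton polygon is constant, and by
\ref{generic} our filtration extends to it. Therefore $\theta$ comes from an
isomorphism $D(G_V)^e\to L(X_V)^{1-q}$. This takes the generator
$(t^{-1}\mu)^e$ to $t^{-e}c\,\xi^{1-q}$. We conclude that
\begin{equation}\label{two}
t^e/c\in V^\times,\qquad\mbox{and so}\qquad \ida^eV=cV.
\end{equation}

The element $c$ does not depend on $V$. As $R$ is normal, (\ref{two}) and (B)
give $\ida^e\subset cR$. Now take a $V$ which dominates $R$, and the
corresponding $t\in\ida$. Then $t^e/c$ lies in $R$ and is a unit in $V$, so it
is a unit in $R$. Hence
$$t^{e-1}\ida\subset\ida^e\subset cR=t^eR.$$
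This means $\ida=tR$, which proves the claim.

By \ref{crit} the $R$-module $B$ is free, of the same rank as $G$. This holds
at every point of $S$, so $\bar G$ is locally free by (A), and hence a subgroup
scheme. Finally $X/\bar G$ is completely slope divisible by \ref{generic}.

\hfill $Q.E.D.$ \ref{extend} \& \ref{main}

\bigskip\noindent
{\bf Remark.} The variant \cite{OZ}, 2.7 also follows: {\it over any integral
noetherian $S$, the conclusion of \ref{main} holds after a finite birational
base change $T\to S$.} The normalization of $S$ is the filtered limit of such
integral schemes $T$. Over it, \ref{main} provides a finite locally free
subgroup of some $X(n)$. Being of finite presentation, this comes from a finite
locally free subgroup of $X(n)_T$ for some $T$. The quotient of $X_T$ by that
subgroup is completely slope divisible by \ref{generic}.

\section{Examples}

We compute the ideal $\ida$ in two cases, which show what the hypotheses of
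\ref{extend} are needed for. Let $E$ be the $p$-divisible group of height $2$
over $\mathbb{F}_p$ with $\Fr^2=p$, called $G_{1,1}$ in \cite{OZ}. We have
$E[\Fr]=\alpha_p$. Let $R$ be a local domain with fraction field $K$, and put
$X=(E\times E)_R$. For $a,b\in K$, not both zero, let $G\subset X_K$ be the
image of
$$\alpha_p=\Spec K[u]/(u^p)\longrightarrow\alpha_p\times\alpha_p,
\qquad u\mapsto(au,bu).$$
The coefficient of $u^{p-1}$ is a Haar measure on $G$. With $I=Ra+Rb$ we find
$$B=\bigoplus_{i=0}^{p-1}I^iu^i,\qquad \ida=I^{p-1}.$$

\begin{thm}{\bf Example.}
If $X_K/G$ is not assumed completely slope divisible, the closure of $G$ need
not be flat, even over a regular base.
\end{thm}
Take $R=\mathbb{F}_p[[a,b]]$. Then $I$ is the maximal ideal. So $\ida$ is not
principal and $B$ is not free.

\begin{thm}{\bf Example.}
If the base is not normal, the closure of $G$ need not be flat, even if $X_K/G$
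is completely slope divisible.
\end{thm}
Take $V=\mathbb{F}_{p^2}[[z]]$ and $R=\mathbb{F}_p+zV$, with $a=1$ and
$b\in\mathbb{F}_{p^2}\setminus\mathbb{F}_p$. The isogeny $X_K\to X_K/G$ is
defined over $\mathbb{F}_{p^2}$, so $p^{-1}\Fr^2$ is an isomorphism on its
target. Here $\ida=I=V$. This becomes the unit ideal over every valuation ring
containing $R$, in agreement with (\ref{two}). But it is not principal over
$R$, and $B$ is not free. For a non-normal base over which Theorem \ref{main}
itself fails, see \cite{OZ}, Example 4.2.

\end{document}
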